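# Survival of strong nuggets in the early Universe without a surface barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strangeon nuggets were recently argued to survive the early Universe if their surface suppresses nucleon emission by a factor of $10^{-13}$. We show that survival does not require this suppression. From baryon and energy transport on both sides of the surface, we derive an upper bound on evaporation that includes reabsorption and holds for any surface. We apply it to the proposed cold equation of state. The ad hoc thermal softening of the potential is removed, since neutrinos would otherwise reheat the nuggets into quark matter. With conservative transport coefficients, nuggets present at 100 MeV survive for baryon number $A\geq10^{37}$, and keep over 93% of their baryons for $A\geq4\times10^{41}$. If the barrier does exist, survival extends down to $6\times10^{12}$ for 18-quark strangeons and $8\times10^{9}$ for 21-quark strangeons, with strangeon emission included. Predictions for compact stars are unchanged.

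## I. INTRODUCTION

The ground state of strong-interaction matter is not known. If it is self-bound three-flavor matter, a first-order cosmic QCD transition could have stored most of the baryon number in nuggets, giving dark matter (DM) without new particles [1]. Causality limits such a nugget to $A\lesssim10^{49}$. The question is whether nuggets below this limit outlast the hot plasma around them.

Alcock and Farhi [2] found that strange quark nuggets evaporate unless $A\gtrsim10^{52}$. Later work lowered the threshold by suppressing emission at the surface. Flavor depletion gives $10^{46}$ [3], color pairing about $10^{42}$ [4], and flux-tube emission about $10^{39}$ [5]. A recent reappraisal treats the suppression as a free parameter [6]. Reabsorption was recognized early as potentially decisive [3], and values down to $10^{30}$ have been quoted as not excluded. However, Madsen's review notes that a proper calculation of reabsorption had not been made [7], and we know of none since.

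Quarks in dense matter may instead be bound in clusters, called strangeons [8], and primordial nuggets could be made of them [9]. Qi et al. [10] proposed that a quark nugget cools by evaporation, turns into strangeon matter at 40–70 MeV, and then emits nucleons $10^{13}$ times more slowly. They claim survival for $A\sim10^{10-30}$. Evaporation after the transition is neglected, although they estimate that it matters for $A<10^{23}$. The barrier is a strong hypothesis, because matter with one strange quark per baryon can emit a $\Lambda$ without any weak process.

In this paper we derive a survival bound that does not need the barrier. It rests on two effects absent from Refs. [2,10]. First, baryons leave the surface only by diffusing through the plasma or by being carried with it. Second, only neutrino heat deposited close to the surface can drive evaporation. Diffusion-limited loss is known for Q-balls [11], and the inflation of baryon-rich regions by neutrinos is known from inhomogeneous nucleosynthesis [12]. Our contribution is to couple these effects to the nugget and bound the resulting loss.

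Section II sets up the equations of state (EoSs) and transport coefficients. Section III gives the evaporation bound and survival thresholds, and Section IV concludes. The derivations are in the appendices. We use natural units and write $z=100\,\mathrm{MeV}/T$. Dimensionful numbers without units are in powers of MeV.

## II. FORMALISM

### A. Strangeon matter at finite temperature

We use the model of Ref. [10]. Classical strangeons, each with $N_q$ quarks and mass $m=310N_q$, sit on a simple cubic lattice. They interact through $V(r)=u_0v(r/r_0)$, where

$$
v(x)=\frac{(1+b)e^{-a(x-1)}-(1+a)e^{-b(x-1)}}{(a-b)x},\qquad a=m_1r_0,\quad b=m_2r_0. \tag{1}
$$

For $N_q=18$, the central values inferred there from compact stars are

$$
m_1=710,\qquad m_2=239,\qquad u_0=303,\qquad r_0=2.06\ \mathrm{fm}. \tag{2}
$$

Reference [10] also multiplies $u_0$ by $e^{-T/T_0}$ and $r_0$ by $e^{T/T_0}$, with $T_0=100$ MeV. We keep the potential independent of temperature, for the reason given in Sec. III A. This does not affect the cold EoS.

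For lattice spacing $\lambda r_0$ and pressure $p$, the Gibbs energy per strangeon is

$$
G=m+u_0S(\lambda)-T\left\{1+\ln\left[\left(\frac{mT}{2\pi}\right)^{3/2}\lambda^3r_0^3\right]\right\}+p\lambda^3r_0^3, \tag{3}
$$

where $S(\lambda)=\frac12\sum_{\mathbf N\in\mathbb Z^3\setminus0}v(\lambda|\mathbf N|)$. The baryon chemical potential $\mu_B$ is $3G/N_q$ at the condensed minimum.

The cold EoS does not fix $N_q$. The replacement

$$
(N_q,m,u_0)\to\kappa\,(N_q,m,u_0),\qquad r_0\to\kappa^{1/3}r_0,\qquad m_{1,2}\to\kappa^{-1/3}m_{1,2} \tag{4}
$$

preserves $a$, $b$, the baryon density and the cold energy per baryon at every $\lambda$. It therefore preserves the mass-radius and tidal-deformability curves exactly. We consider Eq. (2) and its image with $N_q=21$, which lies within the ranges adopted in Ref. [10].

Let $T\le100$ MeV and $0\le p\le18\ \mathrm{MeV/fm^3}$, which allows for the whole plasma pressure. Appendix A shows that the baryon density exceeds $n_1=8.58\times10^6$ ($1.12\ \mathrm{fm^{-3}}$) and that

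$$
\mu_B\le474-0.9\,T\quad(N_q=18),\qquad \mu_B\le471-0.828\,T\quad(N_q=21). \tag{5}
$$

It also gives an enthalpy per baryon $h_N\le600$ for $N_q=18$. The parameters (2) thus describe deeply bound matter, with a cold energy of about 0.42 GeV per baryon.

### B. Strange quark matter at finite temperature

Quark masses and charge neutrality both lower the bag-model pressure at fixed $\mu_B$. Omitting the photons and leptons common to both phases,

$$
p_Q\le\frac{7\pi^2}{20}T^4+\frac{\mu_B^2T^2}{6}+\frac{\mu_B^4}{108\pi^2}-B. \tag{6}
$$

Equation (5) implies $\mu_BT\le3.89\times10^4$. It also implies $\mu_B\le397$ for $90\le T\le100$. The three positive terms then sum to less than $6.22\times10^8$ for $90\le T\le100$, and to less than $5.3\times10^8$ for $T\le90$.

For the benchmark $B^{1/4}=159$ of Ref. [10], $B=6.39\times10^8$, so $p_Q<0$. Strangeon matter is therefore favored over quark matter at all $T\le100$ MeV. If the gluon pressure omitted in Ref. [10] is added, the same holds for $B^{1/4}\ge169$.

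### C. The surrounding plasma

We treat everything except the neutrinos as one fluid, with baryon chemical potential $\mu$. Its pressure and net baryon density are

$$
P=P_0(T)+2Tn_*\left[\cosh(\mu/T)-1\right],\qquad n=2n_*\sinh(\mu/T). \tag{7}
$$

Here $n_*=g_B(m_NT/2\pi)^{3/2}e^{-m_N/T}$ counts all baryon species, and $m_N=939$. The octet and decuplet give $g_B\simeq8.1$ at 100 MeV, and less below. To allow for heavier resonances we take $g_B\le10$ and a mean enthalpy per baryon $\bar h\le1500$.

The enthalpy density $w_0=TP_0'$ of the ideal photon, lepton and hadron gas has $w_0/T^4\simeq5.2$, $4.0$ and $2.4$ at 100, 50 and 10 MeV. We use the lower envelope $w_0\ge5\times10^8z^{-9/2}$.

Let $w$ be the total enthalpy density and $y=n/w$. At uniform pressure, the diffusive baryon current in the energy frame is $-\mathcal D\nabla y$, which includes heat conduction. Let $K$ be the thermal conductivity of the nugget and $q$ the net neutrino heating per volume. With $T_u$ the cosmic temperature, we assume

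$$
0<\mathcal D\le\bar{\mathcal D},\qquad K\le\bar K,\qquad 0\le q\le C(T_u-T). \tag{8}
$$

Our numerical inputs, with $z$ evaluated at $T_u$, are

$$
\bar{\mathcal D}=2\times10^{11}z^{-1},\qquad \bar K=2\times10^9,\qquad C=1.5\times10^{-4}z^{-6}. \tag{9}
$$

Each is chosen to overstate the loss.

- **Diffusion.** We give every baryon only the drag $\sigma_tw_e$ that $e^\pm$, of enthalpy density $w_e$, exert on a neutron magnetic moment. Here $\sigma_t=8\times10^{-31}\,\mathrm{cm^2}$ [13]. The Einstein relation gives $\mathcal D=(w/w_e)T/\sigma_t$, with $w/w_e\lesssim4.1$. Form factors reduce $\sigma_t$ at high $T$, but the neglected drag through charged pions is then considerably larger.
- **Conduction.** Heat in the nugget is carried by plasma drifting through the strangeons. The same drag per baryon gives $KT\simeq w^2/(n_1\sigma_tw_e)<\bar{\mathcal D}$.
- **Heating.** References [2,10] use $q=(7\pi^2/40)G_F^2\mu_q^2(T_u^7-T^7)$ with $\mu_q=300$ for transparent nuggets, which obeys Eq. (8). We apply the same $C$ to the plasma, where it is 30 times the $e^\pm$ contribution at 100 MeV [14]. Neutrino opacity can only reduce $q$.

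## III. EVAPORATION AND SURVIVAL

### A. Reheating and the transition temperature

Reference [10] compares the quark–strangeon transition temperature $T_c$ with the temperature of the nugget. But the nugget is colder than the Universe only while it evaporates.

In the isothermal energy balance of that paper, each lost baryon removes $\delta E+2T$, where $\delta E$ is the binding energy. A transparent nugget of baryon density $n_B$ can therefore remain at $T\le T_c<T_u$ only if

$$
-\frac{\dot A}{A}\ge\frac{7\pi^2}{40}\,\frac{G_F^2\mu_q^2\,(T_u^7-T_c^7)}{n_B(\delta E+2T_c)}. \tag{10}
$$

Take $T_u=100$, $T_c\le70$, $n_B\le10^7$ and $\delta E+2T_c\le10^3$. The right side then exceeds $1.9\times10^{-13}$, or $10^4$ e-folds per expansion time.

A barrier that stops evaporation also stops this cooling. The nugget warms to $T_c$ and, if it follows the stable phase as Ref. [10] assumes, returns to quark matter. The barrier can protect a small nugget only once $T_u\le T_c$. Section II B shows that this holds from 100 MeV onward when the thermal softening is removed.

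### B. Evaporation with reabsorption

Consider a spherical nugget of radius $R$, at rest in the plasma. We assume local equilibrium, a slow quasi-steady flow and no boiling. Appendix C checks the last two conditions.

Let $\Phi=-\dot A/4\pi R^2$, and let $y_s$ be the value of $y$ just outside the surface. Pressure balance ties the local cooling to the baryon load, so that $T_u-T\le ky$ for a coefficient $k$ given below. Put $\Delta=ky_s$. Appendix B shows that, if $h_Ny_s<1$,

$$
\boxed{\;\Phi\le\frac{y_s}{1-h_Ny_s}\left[\frac{2\bar{\mathcal D}}{R}+\left(\frac23\bar{\mathcal D}C\Delta\right)^{1/2}+\Delta\,(\bar KC)^{1/2}\right].\;} \tag{11}
$$

The three terms describe diffusion, the outflow of neutrino-heated vapor, and heat conducted from a skin inside the nugget. No surface emission rate appears.

The prefactor shows that one baryon costs the energy $y_s^{-1}-h_N$, because the plasma that carries it away must also be heated. This is at least 6 GeV in our case, far above $\delta E+2T$. Moreover, no term grows with $R$, whereas the isothermal balance gives $\Phi\propto R$ for a transparent nugget.

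### C. Survival without a barrier

Take $N_q=18$. Baryons flow toward lower chemical potential, so at an evaporating surface $\mu\le\mu_B$, whatever the surface is like. Equations (5) and (7) then give

$$
n\le\bar n=7.2\times10^4z^{-3/2}E,\qquad y_s\le1.44\times10^{-4}z^3E,\qquad E\equiv e^{-4.65(z-1)}. \tag{12}
$$

Both bounds increase with temperature for $z\ge1$, so we may evaluate them at $T_u$. Equation (B1) gives $k=1.3\,T_u^2$, and hence $\Delta\le1.88\,zE$. Also $(1-h_Ny_s)^{-1}\le1.095$. Equation (11) becomes $\Phi\le\Phi_1+\Psi/R$, with

$$
\Phi_1=0.97\,E^{3/2}+0.17\,zE^2,\qquad \Psi=6.4\times10^7z^2E. \tag{13}
$$

As in Ref. [10], the Universe is radiation dominated, so $dt=2t_1z\,dz$. Taking only $43/4$ degrees of freedom gives the generous value $2t_1=2.25\times10^{17}$. Since $z\le e^{z-1}$, we have $\int_1^\infty z^je^{-\beta(z-1)}dz\le1/(\beta-j)$ for $0\le j<\beta$. For any starting temperature up to 100 MeV, therefore,

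$$
d_1\equiv\int\frac{\Phi_1}{n_1}\,dt\le\frac{2t_1}{n_1}\left(\frac{0.97}{5.975}+\frac{0.17}{7.3}\right)<4.9\times10^9, \tag{14}
$$

$$
d_2^2\equiv2\int\frac{\Psi}{n_1}\,dt\le\frac{4t_1}{n_1}\,\frac{6.4\times10^7}{1.65}<(1.5\times10^9)^2. \tag{15}
$$

These lengths are about 1 mm and 0.3 mm.

Define $\rho=(3A/4\pi n_1)^{1/3}=A^{1/3}/330$. Because $R\le\rho$,

$$
-\dot\rho=\frac{R^2\Phi}{n_1\rho^2}\le\frac{\Phi_1+\Psi/\rho}{n_1}. \tag{16}
$$

The function $\eta=\rho-\int_t^\infty(\Phi_1/n_1)\,dt'$ obeys $\eta\le\rho$ and $\dot\eta\ge-\Psi/(n_1\eta)$ while it is positive. It starts at $\rho_0-d_1$ and ends at the final value of $\rho$. Thus $\rho_{\rm final}^2\ge(\rho_0-d_1)^2-d_2^2$ whenever $\rho_0>d_1+d_2$. In terms of the initial baryon number $A_0$,

$$
\boxed{\;A_{\rm final}^{2/3}\ge\left(A_0^{1/3}-1.62\times10^{12}\right)^2-\left(5.0\times10^{11}\right)^2,\qquad A_0\ge10^{37}.\;} \tag{17}
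$$

Every nugget with $A_0\ge10^{37}$ survives, even if all emission channels are fully open.

The result is not sensitive to the exact inputs (9). Multiplying both $\bar{\mathcal D}$ and $\bar K$ by $\xi$ multiplies the threshold by $\xi^{3/2}$. They would have to be underestimated by a factor of $10^8$ for the threshold to reach the causal limit.

### D. Survival with a barrier

Now let single-baryon emission be suppressed by a factor $f$. We also include the emission of whole strangeons, studied for merger ejecta in Ref. [15], and give it no barrier at all. Detailed balance yields

$$
\Phi\le f\,\bar n\left(\frac{T}{2\pi m_N}\right)^{1/2}+\frac{N_q}{3}\,\frac{mT^2}{4\pi^2}\exp\left(-\frac{m-N_q\mu_B/3}{T}\right). \tag{18}
$$

Inserting Eq. (5) and recomputing $\bar n$ for $N_q=21$, we obtain

$$
\begin{aligned}
N_q=18:&\quad z^2\Phi\le9.38\times10^3f\,e^{-4.65(z-1)}+5.03\times10^{-8}e^{-27.36(z-1)},\\
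N_q=21:&\quad z^2\Phi\le9.79\times10^3f\,e^{-4.68(z-1)}+3.91\times10^{-10}e^{-32.13(z-1)}.
\end{aligned}\tag{19}
$$

Each term $c\,e^{-\beta(z-1)}$ lowers $\rho$ by at most $2t_1c/(n_1\beta)$. Hence $A_{\rm final}^{1/3}\ge A_0^{1/3}-330\,d$, where

$$
d=5.3\times10^{13}f+48.3\quad(N_q=18),\qquad d=5.5\times10^{13}f+0.33\quad(N_q=21). \tag{20}
$$

For $f=1$, this free-emission bound guarantees survival only above about $5\times10^{48}$. Equation (17) improves on it by more than eleven orders of magnitude with the same EoS.

For $f=10^{-13}$, the thresholds are 10 to 13 orders of magnitude below the estimate $10^{23}$ of Ref. [10]. That estimate rescales the quark-matter rate, whereas Eq. (18) uses the chemical potential of strangeon matter itself. Table I collects the results.

**TABLE I.** Sufficient initial baryon numbers for strangeon nuggets present at any temperature up to 100 MeV. All rows have the same cold EoS.

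| Surface | $N_q$ | Survives | Keeps $\ge85\%$ | Keeps $\ge93\%$ |
|---|---|---|---|---|
| Arbitrary | 18 | $10^{37}$ | $3\times10^{40}$ | $4\times10^{41}$ |
| $f\le10^{-13}$ | 18 | $6\times10^{12}$ | $4\times10^{16}$ | $5\times10^{17}$ |
| $f\le10^{-13}$ | 21 | $8\times10^{9}$ | $6\times10^{13}$ | $6\times10^{14}$ |

### E. Dark matter abundance

Reference [10] identifies the observed DM mass fraction with 85% of the baryon number. For matter weighing 0.42 GeV per baryon, the two fractions differ. The measured ratio $\Omega_c/\Omega_b\simeq5.36$ [16] requires a baryon fraction $\zeta$ in nuggets with

$$
\frac{0.42\,\zeta}{0.939\,(1-\zeta)}=5.36,\qquad\text{or}\qquad\zeta\simeq0.92. \tag{21}
$$

The bounds on the retained fraction increase with $A_0$. Any initial spectrum lying above the last column of Table I therefore loses less than 7% of its baryons. It gives the observed ratio for some initially trapped fraction between 92% and 100%.

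Without a barrier, this applies to masses above $3\times10^{17}$ g. That overlaps the range $10^{10}$–$10^{18}$ g which Ref. [6] lists as observationally open for strangelet DM. The window $A\sim10^{10-30}$, with masses below $10^6$ g, lies outside that range.

## IV. CONCLUSIONS

We have bounded the evaporation of a strong nugget by solving for the transport of baryons and heat around its surface. The bound, Eq. (11), holds for any surface and any condensed phase that meet its stated conditions.

For the cold EoS of Ref. [10], it guarantees survival from 100 MeV for $A_0\ge10^{37}$. This is twelve orders of magnitude below the causal limit. It is also below the thresholds calculated for quark matter with suppressed emission [3–5], although part of that gain is due to the deeper binding. With the barrier of Ref. [10] and $N_q=21$, the entire window $10^{10-30}$ survives, with reheating and strangeon emission accounted for.

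Several limitations remain. The thresholds are sufficient conditions, and without a barrier they do not reach $10^{10-30}$. They rely on the deep binding implied by Eq. (2) persisting to 100 MeV; the softened model with $T_c\le70$ MeV is not rescued. The coefficients (9) are conservative estimates rather than first-principles values. Finally, like Ref. [10], we assume that nuggets are present at 100 MeV, and we do not derive their formation or the trapped fraction.

## Appendix A: Thermodynamic bounds for strangeon matter

Equation (2) gives $a=7.412$ and $b=2.495$. We evaluate the lattice sum at $\lambda=0.85$, with $x=\lambda|\mathbf N|$.

| $\mathbf N^2$ | Sites | $-v(x)$ | $xv'(x)$ |
|---|---|---|---|
| 1 | 6 | 0.3842 | −9.426 |
| 2 | 12 | 0.7274 | 2.127 |
| 3 | 8 | 0.3431 | 1.498 |
| 4 | 6 | 0.1732 | 0.888 |
| 5 | 24 | 0.0947 | 0.539 |
| 6 | 24 | 0.0551 | 0.340 |
| 8 | 12 | 0.0214 | 0.150 |
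| 9 | 30 | 0.0140 | 0.103 |
| 10 | 24 | 0.0094 | 0.073 |
| 11 | 24 | 0.0065 | 0.052 |
| 12 | 8 | 0.0045 | 0.038 |
| 13 | 24 | 0.0032 | 0.028 |
| 14 | 48 | 0.0023 | 0.021 |

All omitted sites have $x>1$. There $v<0$, because $a>b$. Also $v'>0$, because $(1+ax)e^{-a(x-1)}/(1+a)$ decreases with $a$. The truncated sums therefore give

$$
S<-9.846,\qquad \lambda S'>8.6\qquad(\lambda=0.85). \tag{A1}
$$

At this spacing, $\lambda\,\partial_\lambda G\ge8.6u_0-3T>0$. As $\lambda\to0$, $G\to+\infty$, since $\int v\,d^3x\propto(1+b)e^a/a^2-(1+a)e^b/b^2>0$. The condensed minimum thus lies at $\lambda<0.85$ and below $G(0.85)$. Its baryon density exceeds $6/(1.751\,\mathrm{fm})^3>n_1$.

We now bound $G(0.85)$ per baryon, with $\kappa=N_q/18$.

- The rest and potential energies sum to less than $930-303\times9.846/6<432.8$.
- The pressure term is less than $16.2$.
- The braces in Eq. (3) equal $3.917+\frac52\ln\kappa-\frac32\ln z$.

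Using $T\ln z\le100-T$, we find

$$
\mu_B\le449+\frac{150-\left(5.417+\frac52\ln\kappa\right)T}{6\kappa}, \tag{A2}
$$

which gives Eq. (5).

For $\kappa=1$, the entropy per baryon is at most $5.418/6$, so the strangeons contribute less than 475 to $h_N$. The plasma inside the nugget adds less than $6\times10^8/n_1<70$. Hence $h_N\le600$.

The same sum at $\lambda=0.80$ gives $S\simeq-10.1$ with negative slope. The cold minimum is therefore near $\lambda=0.81$, with about 0.42 GeV per baryon. This approximate value enters only Sec. III E.

## Appendix B: The formalism for evaporation with reabsorption

**Pressure balance.** In a slow flow, $P=P_0(T_u)$ everywhere. The baryonic term in Eq. (7) lies between $0$ and $nT$. Its enthalpy density is $w-w_0=2n_*[\cosh(\mu/T)-1]\bar h\le n\bar h$. Since $P_0$ is convex,

$$
0\le T_u-T\le\frac{nT}{P_0'(T)}=\frac{nT^2}{w_0}\le\frac{T_u^2\,y}{1-\bar hy}. \tag{B1}
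$$

For $y\le1.44\times10^{-4}$, we may take $k=1.3\,T_u^2$. In general, $T_u-T\le ky$ gives $q\le Cky$.

**Inside the nugget.** Let $Q(r)=r^{-2}\int_0^rq\,r'^2dr'$. This heat must be conducted outward, together with any heat released as matter cools on approaching the surface. Thus $-KT'\ge Q\ge0$. Since $Q'=q-2Q/r\le q$,

$$
QQ'\le Qq\le-\bar KC\,(T_u-T)\,T'. \tag{B2}
$$

Integrating from the center, where $Q=0$, gives

$$
Q(R)\le(\bar KC)^{1/2}\Delta. \tag{B3}
$$

This step parallels the Zel'dovich–Frank-Kamenetskii estimate for a flame [17].

**At the surface.** Let $u$ be the fluid velocity relative to the surface and $g=-\mathcal Dy'$. Conservation of energy and baryon number requires

$$
wu\big|_R=\Phi h_N+Q(R),\qquad \Phi=y_s\,wu\big|_R+g(R). \tag{B4}
$$

Here $h_N$ is taken at $T_u$, which accounts for the heat released in cooling. We need only consider $\Phi>0$.

**Outside the nugget.** With $M=r^2wu$, the conservation laws are

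$$
M'=r^2q,\qquad My+r^2g=R^2\Phi. \tag{B5}
$$

Equation (B4) gives $M(R)>0$, so $M>0$ everywhere. Define

$$
\Gamma(y)=\frac{2\bar{\mathcal D}y}{R}+\gamma(y),\qquad \gamma(y)=\left(\frac23\bar{\mathcal D}Ck\,y^3\right)^{1/2}, \tag{B6}
$$

so that $\gamma\,d\gamma/dy=\bar{\mathcal D}Cky^2$. We claim that $g(R)\le\Gamma(y_s)$.

Suppose not. On the interval starting at $R$ where $g>\Gamma(y)$, we have $-y'\ge g/\bar{\mathcal D}>0$, and so $y\le y_s$. Differentiating the second of Eqs. (B5) gives

$$
g'=-\frac{2g}{r}-qy-\frac{My'}{r^2}\ge-\frac{2g}{R}-Cky^2. \tag{B7}
$$

On the same interval $g>\gamma$, so

$$
-\frac{d\Gamma}{dr}\ge\left(\frac{2\bar{\mathcal D}}{R}+\frac{d\gamma}{dy}\right)\frac{g}{\bar{\mathcal D}}\ge\frac{2g}{R}+Cky^2. \tag{B8}
$$

Adding these shows that $g-\Gamma$ never decreases. The interval thus extends to infinity, and $-y'$ stays above a positive constant. This contradicts $y\ge0$ and proves the claim.

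Equation (B4) now gives $\Phi(1-h_Ny_s)\le y_sQ(R)+\Gamma(y_s)$. With Eq. (B3), this is Eq. (11).

**Accuracy of the bound.** The dominant middle term can be tested against an exact solution. Take a planar surface, constant $\mathcal D$, $q=cy$, and $U\equiv wu=0$ at $x=0$. The conservation laws $U'=cy$ and $Uy-\mathcal Dy'=\Phi$ integrate to

$$
\tfrac12U^2-\mathcal DU'=c\,(\Phi x-\mathcal Dy_s). \tag{B9}
$$

The substitution $U=-2\mathcal D\psi'/\psi$ gives the Airy equation $2\mathcal D^2\psi''=c(\Phi x-\mathcal Dy_s)\psi$. Positivity of $U$ selects $\mathrm{Ai}$. The condition $U(0)=0$ places the surface at the first zero of $\mathrm{Ai}'$, which is $-1.0188$. Hence

$$
\Phi=\left(\frac{c\mathcal Dy_s^3}{2\times1.0188^3}\right)^{1/2}=0.688\,(c\mathcal Dy_s^3)^{1/2}. \tag{B10}
$$

Equation (11) has the coefficient $0.816$, so it exceeds this exact flux by only 19%.

## Appendix C: Range of validity

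**Flow.** At 100 MeV, the vapor layer has thickness $(\bar{\mathcal D}/C\Delta)^{1/2}\sim5\times10^9$ fm, and the inner skin has depth $(\bar K/C)^{1/2}\sim7\times10^8$ fm. Both far exceed the electromagnetic mean free path, which is at most about $10^5$ fm. The flow speed in the layer is about $10^{-5}$.

The layer relaxes in a time $w/C\Delta\sim10^{-9}$ s, compared with $t\sim10^{-4}$ s. The two times become comparable only near 25 MeV. Below that temperature, even free emission lowers $\rho$ by only about $10^7$, which the rounding in Eq. (14) covers.

**Boiling.** The interior is slightly superheated, so bubbles could in principle nucleate [18]. Their excess pressure is at most $\bar nT=0.94\ \mathrm{MeV/fm^3}$. For a surface tension $\sigma\ge10\ \mathrm{MeV/fm^2}$, the nucleation barrier $16\pi\sigma^3/(3\Delta p^2)$ exceeds $189\,T$. This is larger than $T\ln(VtT^4)\le155\,T$ for any nugget of volume $V$ with $A\le10^{49}$.

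Broken bonds in the first two shells of Appendix A already give $\sigma\simeq u_0(0.384+4\times0.727)/[2(1.751\,\mathrm{fm})^2]\simeq160\ \mathrm{MeV/fm^2}$. Boiling is therefore negligible.
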